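\documentclass[a4paper,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
\newcommand{\SH}{\mathbf{SH}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\EssSm}{\mathrm{EssSm}}
\newcommand{\Cou}{\mathrm{Cou}}
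\newcommand{\CH}{\mathrm{CH}}
\newcommand{\tf}{\mathrm{tf}}
\newcommand{\et}{\mathrm{\acute et}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Pic}{Pic}

\title{Cousin complexes over a base: sharp vanishing and injectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the degrees in which the Cousin complex of an essentially smooth local scheme over a noetherian base can have cohomology, and we do the same for each of its fibers. The coefficients are arbitrary $\PP^1$-homotopy invariant Nisnevich sheaves of spectra. Neither transfers nor $\A^1$-invariance are required. The fibers are acyclic over bases of dimension at most one. Contrary to a statement of Druzhinin, Kolderup and {\O}stv{\ae}r, this fails over every base of higher dimension.

For $\A^1$-invariant theories and for algebraic $K$-theory we also control the degrees that do not vanish. The cohomology of the Cousin complex embeds into that of the local scheme at the generic point of the closed fiber. An example shows that $\PP^1$-homotopy invariance alone does not suffice for this.
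\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Gersten and Cousin complexes over a base}

Let $\cF$ be a presheaf of spectra with Nisnevich excision, and write $\pi=\bigoplus_l\pi_l$. The first page of the coniveau spectral sequence of a noetherian scheme $X$, together with its augmentation, is the Cousin complex
\begin{equation}\label{eq:cousin}
\Cou(X,\cF)=\Big[\pi\cF(X)\to\bigoplus_{w\in X^{(0)}}\pi\cF_w(X)\to\bigoplus_{w\in X^{(1)}}\pi\cF_w(X)\to\cdots\Big].
\end{equation}
Its first term sits in degree $-1$. For the $K$-theory of a regular scheme it is the Gersten complex. On the local schemes of a smooth variety it is acyclic for $K$-theory by Quillen \cite{Q1} and for \'etale cohomology by Bloch and Ogus \cite{BO}. Colliot-Th\'el\`ene, Hoobler and Kahn \cite{CHK} axiomatized Gabber's proof of such statements.

Over a discrete valuation ring, Gillet and Levine \cite{GL} reduced the Gersten conjecture for $K$-theory to the local ring at the generic point of the closed fiber, and Bloch \cite{Bl} proved acyclicity on the generic fiber. Over the same bases, Panin \cite[\S4]{Pa} obtains exactness outside the degrees $-1$ and $1$ for $\A^1$-invariant theories, from geometric theorems announced there. Gaidai-Turlov \cite{GT} proves acyclicity for \'etale cohomology. For henselian local schemes there are results of Schmidt and Strunk \cite{SS} and of Deshmukh, Kulkarni and Yadav \cite{DKY}. Bouis and Kundu \cite[Proposition 3.6]{BK2} prove, over any base, that the cohomology of a henselian local scheme injects into that of its localization at the generic point of the closed fiber. They note in \cite[\S2]{BK1} that a Zariski-local version of their presentation lemma seems to need new ideas.

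Zariski-local schemes over a general base are the subject of the paper \cite{DKO} of Druzhinin, Kolderup and {\O}stv{\ae}r. Its main theorem concerns a motivic spectrum $\cF\in\SH(B)$ and an essentially smooth local $B$-scheme $U$ whose closed point lies over $z$. It says that $\Cou(U,\cF)$ is exact in degrees above $\codim_Bz$. The argument uses framed transfers and $\A^1$-invariance. It passes through the assertion that the Cousin complexes of all fibers of $U\to B$ are acyclic.

\subsection{Cousin complexes without transfers}

By a \emph{theory} we mean a presheaf of spectra on $\Sm_B$ with Nisnevich excision, for which the sections $0$ and $\infty$ of $\PP^1$ induce the same map on cohomology with supports (Definition \ref{def:theory}). Examples are all $\A^1$-invariant Nisnevich sheaves of spectra, in particular those defined by objects of $\SH(B)$, and the non-$\A^1$-invariant motivic spectra of \cite{AHI} with Nisnevich descent.

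Let $B$ be a noetherian scheme and $U$ an essentially smooth local $B$-scheme. Let $z\in B$ be the image of the closed point of $U$, and put $n=\dim\cO_{B,z}$. Define sets of degrees by
\[
I(r)=\emptyset\ \ (r\le0),\qquad I(1)=\{-1,1\},\qquad I(r)=\{-1,0,1,\dots,r\}\ \ (r\ge2).
\]

\subsubsection{The vanishing range}

\begin{theorem}[Corollary \ref{cor:total}, Theorem \ref{thm:sharptotal}]\label{thm:A}
For every theory $\cF$ over $B$,
\[
H^i(\Cou(U,\cF))=0\qquad\text{for } i\notin I(n),
\]
in particular for $i>n$. Conversely, for all $B$, $z$ and $i\in I(n)$, this group is non-zero for some $U$ and some $\cF\in\SH(B)$.
\end{theorem}

This removes both the transfers and the $\A^1$-invariance from \cite[Theorem 1.1]{DKO}.

\subsubsection{The remaining degrees}

Let $\xi$ be the generic point of the closed fiber $U_z$. The local scheme $U_{(\xi)}$ has dimension $n$, so its Cousin complex stops in degree $n$. The next result therefore refines the vanishing above degree $n$. It uses the \emph{dilation property} of Definition \ref{def:theory}, which holds for all $\A^1$-invariant theories and for algebraic $K$-theory.

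\begin{theorem}[Theorem \ref{thm:inj}, Proposition \ref{prop:noD}]\label{thm:B}
Suppose that $\cF$ has the dilation property, or that $U$ is henselian. Then the restriction maps
\[
\pi\cF(U)\to\pi\cF(U_{(\xi)}),\qquad H^i(\Cou(U,\cF))\to H^i(\Cou(U_{(\xi)},\cF))\quad(i\ge-1)
\]
are injective. For a general theory and a non-henselian $U$ this fails, already over $\Z_{(5)}$ and in the presence of a projective bundle formula.
\end{theorem}

Thus the reduction of Gillet and Levine holds for every motivic spectrum over every noetherian base. It also holds for the $K$-theory of smooth schemes over a singular base.

\subsubsection{The fibers}

For a motivic spectrum, the Cousin complexes of the fibers $U_y=U\times_By$ are the columns of the Cousin bicomplex of \cite{DKO}.

\begin{theorem}[Corollary \ref{cor:fiber}, Theorem \ref{thm:sharpfiber}]\label{thm:C}
Let $y\in B$ be a generization of $z$ and put $m=\dim\cO_{\overline{\{y\}},z}$. For every theory $\cF$ over $y$,
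\[
H^i(\Cou(U_y,\cF))=0\qquad\text{for } i\notin I(m-1).
\]
In particular the complex is exact in degrees $i\ge m$, and it is acyclic if $m\le1$. Conversely, for all $B$, $y$, $z$ and $i\in I(m-1)$, this group is non-zero for some $U$ and some $\cF\in\SH(y)$.
\end{theorem}

\subsubsection{The $\tf$-Cousin complex}

Filtering by codimension in $B$ instead of $U$ gives the complex $\Cou_\tf(U,\cF)$ of \cite{DKO}. It has $\pi\cF(U)$ in degree $-1$ and $\bigoplus_{y\in B^{(i)}}\pi\cF_{U_y}(U\times_BB_{(y)})$ in degree $i\ge0$.

\begin{theorem}[Corollary \ref{cor:tf}, Theorem \ref{thm:sharptotal}]\label{thm:D}
If $n\le1$, the canonical map $\Cou_\tf(U,\cF)\to\Cou(U,\cF)$ is a quasi-isomorphism for every theory $\cF$. For all $B$ and $z$ with $n\ge2$, it fails to be one for some $U$ and some $\cF\in\SH(B)$.
\end{theorem}

So \cite[Theorems 1.2 and 1.3]{DKO} are false over every base of dimension at least two. Remark \ref{rem:gap} gives an explicit example and locates the problem. The statement of \cite[Theorem 1.1]{DKO}, which is deduced from them, remains true by Theorem \ref{thm:A}. We use no result of \cite{DKO}, and we do not examine its applications to infinite loop spaces and connectivity.

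\subsection{Punctured projective lines}

We first move the support of a class into $\A^d_B$, and then pull the class back along a family of rational curves. The result is a class on $\PP^1_U-Y$ with support in a finite $U$-scheme $W\supset Y$. Its value at $0$ is the class we want to kill. If the support has large codimension, the curves can be chosen so that the punctures $Y$ play no role.

In general the punctures cannot be avoided. We then construct a second embedding of $W$ that misses the zero section and agrees with the first to high order along $Y$. The two copies of the class have the same boundary at $Y$, so their difference extends to $\PP^1_U$. This is Proposition \ref{prop:line}, the main new step.

Several ingredients are adapted from earlier work. Lemma \ref{lem:pres} is a presentation lemma of Lindel's type \cite{Li}. Versions over a discrete valuation ring appear in \cite{PS,GT}. The dimension count at infinity is modeled on \v Cesnavi\v cius \cite{Ce}, and so is the treatment of finite fields in Lemma \ref{lem:reembed}, which goes back to Panin. Dilation goes back to Quillen \cite{Q2} and Vorst \cite{Vo}. Liu \cite{Liu} recently used it to extend torsors across the boundary of a curve in his proof of the unramified Grothendieck--Serre conjecture. Our cycles are detected by the method of Bloch and Srinivas \cite{BS}.

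\subsection{Notation}

Base schemes are noetherian and separated. Essentially smooth schemes are noetherian cofiltered limits of smooth schemes along affine \'etale maps. Presheaves are extended to them by continuity. Closed subsets carry the reduced structure.

\begin{center}
\begin{tabular}{l|l}
$\Sm_B$, $\EssSm_B$ & smooth separated $B$-schemes of finite type, essentially smooth ones\\
$X_{(w)}$, $X_y$ & $\Spec\cO_{X,w}$, the fiber over $y\in B$\\
$X^{(i)}$ & the points $w$ with $\dim\cO_{X,w}=i$\\
$\codim S$ & $\min_{w\in S}\dim\cO_{X,w}$, with $\codim\emptyset=\infty$\\
$0_U$, $1_U$, $\infty_U$ & the standard sections of $\PP^1_U$\\
$\SH(B)$ & the stable $\A^1$-homotopy category of $\PP^1$-spectra
\end{tabular}
\end{center}

\section{Cohomology theories}

Let $\cF$ be a presheaf of spectra on $\Sm_B$. For closed subsets $S'\subset S\subset X$ put
\[
\cF_{S/S'}(X)=\fib\big(\cF(X-S')\to\cF(X-S)\big),\qquad \cF_S(X)=\cF_{S/\emptyset}(X).
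\]
There is a fiber sequence $\cF_{S'}(X)\to\cF_S(X)\to\cF_{S/S'}(X)$, whose boundary map we denote by $\partial$. For a point $w$ we put $\cF_w(X)=\cF_{\{w\}}(X_{(w)})$. An \emph{\'etale neighborhood} of $S$ is an \'etale map $e\colon X'\to X$ with $e^{-1}(S)\cong S$.

\begin{definition}\label{def:theory}
We call $\cF$ a \emph{theory over $B$} if it satisfies the following two conditions.
\begin{itemize}
\item[(N)] $\cF(\emptyset)=0$, and $\cF_S(X)\to\cF_{e^{-1}S}(X')$ is an equivalence for each \'etale neighborhood $e$ of a closed subset $S\subset X$.
\item[(P)] For $V\in\Sm_B$ and $T\subset V$ closed, the maps $0^*,\infty^*\colon\pi\cF_{\PP^1_T}(\PP^1_V)\to\pi\cF_T(V)$ agree.
\end{itemize}
It has the \emph{dilation property} if it also satisfies the following.
\begin{itemize}
\item[(D)] Let $g\in\cO(V)$ vanish on $T$, and let $\nu\in\pi\cF_{\A^1_T}(\A^1_V)$. For all large $N$, the pullbacks of $\nu$ along the sections $g^N$ and $0$ of $\A^1_V$ agree.
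\end{itemize}
\end{definition}

By (N), the spectrum $\cF_{S/S'}(X)$ depends only on an \'etale neighborhood of the locally closed set $S-S'$, and it is additive in disjoint closed supports.

\begin{example}
An $\A^1$-invariant presheaf satisfies (P) and (D). Condition (P) also follows from a projective bundle formula, and from the $\PP^1$-axiom of \cite{CHK}. It holds for the motivic spectra of Annala, Hoyois and Iwasa by \cite[\S4]{AHI}.
\end{example}

\begin{lemma}
Non-connective $K$-theory is a theory with the dilation property over any $B$.
\end{lemma}

\begin{proof}
We use three results of \cite[\S7]{TT}. The functor $K$ with supports has a projective bundle formula, it is continuous, and it is invariant under flat maps that are isomorphisms over the support. These give (N) and (P).

For (D), let $V'$ be the limit of the tower of copies of $\A^1_V$ with transition maps $\lambda\mapsto g\lambda$. It is the spectrum of the $\cO_V$-algebra $\cO_V\oplus\lambda\cO_V[1/g][\lambda]$. So $V'\to V$ is flat, and it is an isomorphism over $\{g=0\}$. Hence $K_T(V)\simeq\varinjlim K_{\A^1_T}(\A^1_V)$, with inverse given by the zero section. For large $N$, the pullback of $\nu$ under $\lambda\mapsto g^N\lambda$ is therefore the constant class $0^*\nu$. Now set $\lambda=1$.
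\end{proof}

\begin{lemma}\label{lem:perm}
The following constructions take theories to theories and preserve \textup{(D)}.
\begin{enumerate}
\item Restriction from $\Sm_B$ to $\Sm_V$, for $V\in\EssSm_B$.
\item The direct image $X\mapsto\cF(X\times_BB')$ along a morphism $B'\to B$.
\item $\cG(X)=\cF_{X_T/X_{T'}}(X)$, for closed subsets $T'\subset T\subset B$.
\end{enumerate}
\end{lemma}

\begin{proof}
The axioms pass to filtered colimits, which gives (1). Part (2) is clear. For (3), note that $\cG_S(X)\simeq\cF_{(S\cap X_T)-X_{T'}}(X-X_{T'})$ by Mayer--Vietoris.
\end{proof}

\section{Cousin complexes and effacement}

Let $\cF$ be a theory and $X\in\EssSm_B$. For $0\le i<j\le\infty$ put
\[
\cF^{i/j}(X)=\varinjlim\cF_{S/S'}(X),\qquad\codim S\ge i,\quad\codim S'\ge j.
\]
Then $\cF^{0/\infty}=\cF$, and by (N) the term of degree $i\ge0$ in \eqref{eq:cousin} is
\[
C^i(X,\cF)=\pi\cF^{i/i+1}(X).
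\]
The differential is the boundary map of $\cF^{i+1/i+2}\to\cF^{i/i+2}\to\cF^{i/i+1}$.

\begin{lemma}\label{lem:cocycle}
Let $i\ge1$, let $a\in C^i(X,\cF)$ be a cocycle, and let $S$ be the closure of the set of points at which $a$ is non-zero. Then $a$ lifts to $\pi\cF_{S/S'}(X)$ for some $S'\subset S$ with $\codim S'\ge i+2$. If the lift dies in $\pi\cF^{i-1/i+1}(X)$, then $a$ is a coboundary.
\end{lemma}

\begin{proof}
Represent $a$ in $\pi\cF_{S/S_1}(X)$ with $\codim S_1\ge i+1$. The class $\partial a\in\pi\cF_{S_1}(X)$ vanishes at the points of $S_1\cap X^{(i+1)}$, which are generic points of $S_1$. So it vanishes in $\pi\cF_{S_1/S'}(X)$ for some $S'$ of codimension at least $i+2$, and $a$ lifts. The last claim follows from the fiber sequence $\cF^{i/i+1}\to\cF^{i-1/i+1}\to\cF^{i-1/i}$.
\end{proof}

\begin{definition}
Let $c\ge1$. We say that $\cF$ is \emph{effaceable on $X$ from codimension $c$} if the map $\pi\cF^{i/j}(X)\to\pi\cF^{i-1/j-1}(X)$ is zero whenever $c\le i<j\le\infty$.
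\end{definition}

\begin{lemma}\label{lem:formal}
If $\cF$ is effaceable on $X$ from codimension $c$, then the sequence
\[
0\to\pi\cF^{c-1/\infty}(X)\to C^{c-1}(X,\cF)\to C^c(X,\cF)\to\cdots
\]
is exact, and $H^i(\Cou(X,\cF))=0$ for $i\notin I(c-1)$.
\end{lemma}

\begin{proof}
For $i\ge c-1$ we have short exact sequences
\[
0\to\pi\cF^{i/\infty}(X)\to C^i(X,\cF)\to\pi\cF^{i+1/\infty}(X)\to0.
\]
Splicing them proves the first claim. This implies the second, except when $c=2$ and $i=0$. In that case $\pi\cF^{1/\infty}(X)$ embeds in $C^1(X,\cF)$. A $0$-cocycle therefore has zero boundary in $\pi\cF^{1/\infty}(X)$, and so it lifts to $\pi\cF(X)$.
\end{proof}

\section{Presentations and punctured projective lines}

\subsection{Supports and curves in affine space}

In this subsection $B$ is local with residue field $k$.

\begin{lemma}\label{lem:pres}
Let $X\in\Sm_B$ have pure relative dimension $d\ge1$. Let $S\subset X$ be closed with $\dim S_k<d$, and let $x\in S_k$ be a closed point. After shrinking $X$ around $x$, there is an \'etale map $e\colon X\to\A^d_B$ with the following properties, where $\overline S$ is the closure of $e(S)$ in $\PP^d_B$:
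\[
e\colon S\to\overline S\ \text{ is an open immersion},\qquad e^{-1}(\overline S)=S,\qquad\overline S_k\ne\PP^d_k.
\]
\end{lemma}

\begin{proof}
Choose \'etale coordinates $e_1,\dots,e_d$ near $x$. They map $S_k$ into a hypersurface of $\A^d_k$. After a substitution $e_i\mapsto e_i+e_d^{M_i}$ for $i<d$, as in Noether normalization, this hypersurface is finite over $\A^{d-1}_k$. Then $f=(e_1,\dots,e_{d-1})\colon X\to\A^{d-1}_B$ is a smooth relative curve, and $f|_S$ is quasi-finite at $x$. Shrink $X$ so that it is affine and $f|_S$ is quasi-finite. By Zariski's main theorem, $S$ is open in a finite $\A^{d-1}_B$-scheme $S^+$. Put $v=f(x)$.

The $k(v)$-algebra $\cO_{X_v,x}/\fm_x^2$ is generated by one element. If $k(v)$ is finite, it is $k(x)[\epsilon]/\epsilon^2$, and $a+\epsilon$ generates it for any primitive element $a$. If $k(v)$ is infinite, the generators form an open subset of an affine space. This subset is non-empty, because geometrically the algebra is a product of truncated polynomial rings in one variable. So it has a rational point.

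Lift a generator to $t_0\in\cO(X)$, and choose $c\in\{0,1\}$ different from $t_0(x)$. By the Chinese remainder theorem there is $t^+\in\cO(S^+)$ that is congruent to $t_0$ modulo $\fm_x^2$ and takes the value $c$ at the other points of $S^+_v$. Lift $t^+|_S$ to $t\in\cO(X)$ with $t\equiv t_0$ modulo $\fm_x^2$, and put $e=(f,t)$.

The map $e$ is \'etale at $x$ with trivial residue field extension. The fiber of the finite map $(f,t^+)\colon S^+\to\A^d_B$ over $e(x)$ is thus the reduced point $x$. By Nakayama's lemma this finite map is a closed immersion over a neighborhood of $e(x)$. After shrinking $X$, therefore, $e$ is \'etale and $e|_S$ is an immersion. A section of an \'etale map is open, so $S$ is open in $e^{-1}(\overline S)$. We remove the closed set $e^{-1}(\overline S)-S$ from $X$. Finally, $e(S_k)$ is a non-empty open subset of $\overline S_k$ of dimension less than $d$, so $\overline S_k\ne\PP^d_k$.
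\end{proof}

We let $\A^d$ act on $\PP^d$ by translations.

\begin{lemma}\label{lem:curve}
Let $x\in\A^d_k$ be a closed point. Let $H\subsetneq\PP^d_k$ and $\Lambda\subset\PP^d_k$ be closed, with $\dim\Lambda\le d-2$ and $x\notin\Lambda$. There is a $B$-morphism $\rho\colon\PP^1_B\to\PP^d_B$ sending $0$ to the origin, such that the curve $x+\rho\colon\PP^1_{k(x)}\to\PP^d_k$ misses $\Lambda$ and is not contained in $H$.
\end{lemma}

\begin{proof}
Translate $H_{k(x)}$ and $\Lambda_{k(x)}$ by $-x$ and take the images in $\PP^d_k$. This reduces us to the case where $x$ is the origin. Choose a non-constant polynomial $h'$ vanishing on $H\cap\A^d_k$. Projection from the origin maps $\Lambda$ into a proper closed subset of $\PP^{d-1}_k$. Let $h$ be a non-zero form in $d$ variables that vanishes on this subset and is divisible by the leading form of $h'$. For $M>\deg h$ put
\[
\gamma(t)=(t,t^M,\dots,t^{M^{d-1}}),\qquad b=h\circ\gamma,\qquad D=1+t^{M^d}b,\qquad\rho=[D:b\gamma].
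\]
Distinct monomials of $h$ give distinct powers of $t$, so $b\ne0$.

The formula defines a morphism $\PP^1_k\to\PP^d_k$. It sends $\infty$ and the roots of $b$, which include $0$, to the origin. It sends any other $t$ to a point of the line through the origin with direction $\gamma(t)$. That line misses $\Lambda$, because $h(\gamma(t))\ne0$. At a root $t$ of $D$ we have $\rho(t)=[0:\gamma(t)]$, where the homogenization of $h'$ does not vanish. Hence the generic point of $\PP^1_k$ maps into $\A^d_k-\{h'=0\}$.

Lift the coefficients to $B$, keeping the constant terms of $b\gamma$ equal to zero. The resulting binary forms of degree $\deg D$ have no common zero, since they have none on the closed fiber.
\end{proof}

\subsection{Classes on a punctured projective line}

In this subsection $U=\Spec R$ is any noetherian local scheme, with residue field $\kappa$, and $\cG$ is a theory over $U$.

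\begin{lemma}\label{lem:nbhd}
Let $C$ be a smooth curve over $U$, let $W\subset C$ be closed and finite over $U$, and let $b\colon C\to\A^1_U$ be a $U$-morphism. Suppose that $b$ is injective on the closed points of $W$, and is \'etale with trivial residue field extension at each of them. Then $b|_W$ is a closed immersion, and the restriction of $b$ to some open neighborhood of $W$ is an \'etale neighborhood of $b(W)$.
\end{lemma}

\begin{proof}
The map $b|_W$ is finite, so it is a closed immersion by Nakayama's lemma. The \'etale locus of $b$ contains $W$. Inside this locus $W$ is open in $b^{-1}(b(W))$, and we remove its complement there.
\end{proof}

A \emph{punctured class} is a triple $(W,Y,\alpha)$. Here $W\subset\PP^1_U$ is closed and finite over $U$, the closed subset $Y\subset W$ is disjoint from $0_U$, and $\alpha\in\pi\cG_{W/Y}(\PP^1_U)$. Its \emph{value} is $0^*\alpha\in\pi\cG(U)$. Enlarging $W$ or $Y$ within these conditions does not change the value.

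\begin{lemma}\label{lem:reembed}
Every punctured class $(W,Y,\alpha)$ has the same value as one whose support contains $0_U$ and misses $1_U$ and $\infty_U$. If $Y$ is empty, the new set of punctures is empty too.
\end{lemma}

\begin{proof}
Enlarge $W$ to contain $0_U$. If $\kappa$ is infinite, apply a suitable automorphism of $\PP^1_U$ fixing $0_U$.

Let $\kappa$ be finite, and let $c$ be the number of closed points of $W$. Choose an affine open $C_0\subset\PP^1_U$ containing $W$. Choose $\theta\in\cO(C_0)$ that vanishes on $0_U$ and equals $1$ at the closed points of $W$ outside $0_U$. For $r\ge2$, let $Q_0,Q_1\in R[s]$ be monic of degrees $r$ and $r+1$, with irreducible reductions. The equation
\[
(1-\theta)\,s\,Q_0(s)+\theta\,Q_1(s)=0
\]
defines a finite cover of $C_0$. It is \'etale over the closed points of $W$, hence over $W$. Let $C$ be its \'etale locus, which is affine, and let $a\colon C\to\PP^1_U$ be the projection. Then $W_1=a^{-1}(W)$ is finite over $U$, and $s=0$ defines a section $\sigma\colon U\to W_1$ over $0_U$.

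The scheme $W_1$ has at most $c(r+1)$ closed points. All except the one on $\sigma$ have degree at least $r$ over $\kappa$. For large $r$, the line $\A^1_\kappa$ has more than $c(r+1)$ closed points of each degree $\ge r$. So we can choose generators $a_w$ of the residue fields of the closed points $w\in W_1$ with distinct minimal polynomials, and with $a_w=0$ on $\sigma$. Choose $b\in\cO(C)$ with image $a_w+\epsilon$ in each $\cO_{C_\kappa,w}/\fm_w^2\cong\kappa(w)[\epsilon]/\epsilon^2$. After subtracting an element of the maximal ideal of $R$, we have $b\sigma=0$.

Lemma \ref{lem:nbhd} applies to $b$ and $W_1$. By (N), the class $a^*\alpha$ corresponds to a punctured class with support $b(W_1)\subset\A^1_U$ and punctures $b(a^{-1}Y)$. Pulling back along $\sigma$ shows that the two values agree. The only rational closed point of $b(W_1)$ lies on $0_U$, so $b(W_1)$ misses $1_U$.
\end{proof}

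\begin{proposition}\label{prop:line}
A punctured class $(W,Y,\alpha)$ has value zero in each of the following cases.
\begin{enumerate}
\item $\cG_Y(\PP^1_U)=0$.
\item $U$ is henselian.
\item $\cG$ has the dilation property.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The class lifts to $\pi\cG_W(\PP^1_U)$, so we may assume $Y=\emptyset$. By Lemma \ref{lem:reembed} we may also assume that $W$ misses $\infty_U$. Then $0^*\alpha=\infty^*\alpha=0$ by (P).

(2) Enlarge $W$ to contain $0_U$. It is a disjoint union of local schemes. Only the component containing $0_U$ contributes to the value. That component misses $Y$, so (1) applies.

(3) We may assume $0_U\subset W\subset\A^1_U-1_U$. Enlarge $Y$ to contain all closed points of $W$ outside $0_U$. Choose $g\in R[t]$ that vanishes on $Y$ and satisfies $g\equiv1$ modulo $t^2$. For $N\ge2$ consider
\[
\phi\colon\A^1_U\to\A^1_U,\qquad\phi(t)=t+g(t)^N.
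\]
This map is the identity on $Y$, sends $0_U$ to $1_U$, and has derivative $1$ along both $Y$ and $0_U$. Since $W$ misses $1_U$, Lemma \ref{lem:nbhd} applies to $\phi$ and $W$. The closed points of $W_1=\phi(W)$ lie on $Y$ or on $1_U$. Hence $W_1$ misses $0_U$, as well as $\infty_U$. By (N) we get a commutative square whose vertical maps are isomorphisms:
\[
\begin{array}{ccc}
\pi\cG_{W_1/Y}(\PP^1_U)&\xrightarrow{\ \partial\ }&\pi\cG_Y(\PP^1_U)\\[2pt]
{\scriptstyle\phi^*}\big\downarrow&&\big\downarrow{\scriptstyle\phi^*}\\[2pt]
\pi\cG_{W/Y}(\PP^1_U)&\xrightarrow{\ \partial\ }&\pi\cG_Y(\PP^1_U).
\end{array}
\]

Put $\beta=\partial\alpha$. We claim that $\phi^*\beta=\beta$ for large $N$. Consider $\Phi(t,\lambda)=t+\lambda g(t)^2$ on $\A^1_U\times\A^1$. The endomorphism $(\Phi,\lambda)$ is \'etale along $Y\times\A^1$ and is the identity on it. So $Y\times\A^1$ is open and closed in $\Phi^{-1}(Y)$. Let
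\[
\nu\in\pi\cG_{Y\times\A^1}(\A^1_U\times\A^1)
\]
be the corresponding component of $\Phi^*\beta$. It does not depend on $N$. Its pullback along $\lambda=0$ is $\beta$, and its pullback along $\lambda=g^{N-2}$ is $\phi^*\beta$. The claim now follows from (D).

Fix such an $N$ and put $\alpha_1=(\phi^*)^{-1}\alpha$. Then $\partial\alpha_1=\beta=\partial\alpha$. Hence the class $\alpha-\alpha_1\in\pi\cG_{(W\cup W_1)/Y}(\PP^1_U)$ lifts to some $\delta\in\pi\cG_{W\cup W_1}(\PP^1_U)$. As $W_1$ misses $0_U$ and $W\cup W_1$ misses $\infty_U$, condition (P) gives
\[
0^*\alpha=0^*(\alpha-\alpha_1)=0^*\delta=\infty^*\delta=0.\qedhere
\]
\end{proof}

\section{Vanishing and injectivity for Cousin complexes}

Let $U$, $z$, $n$ and $\xi$ be as in the introduction, and let $\cF$ be a theory over $B$. By Lemma \ref{lem:perm}(1) we may replace $B$ by $B_{(z)}$. We write $k=k(z)$. By flatness, $\dim\cO_{U,\xi}=n$. By semicontinuity of fiber dimension, every irreducible component of $U$ contains $\xi$.

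\subsection{The effacement theorem}

\begin{theorem}\label{thm:eff}
Let $1\le i<j\le\infty$. Let $S'\subset S\subset U$ be closed, with $\codim S\ge i$ and $\codim S'\ge j$. The map
\[
\pi\cF_{S/S'}(U)\to\pi\cF^{i-1/j-1}(U)
\]
is zero in each of the following cases.
\begin{itemize}
\item[(a)] $i>n$.
\item[(b)] $i\ge n$, and $\cF_Y(X)=0$ for all $X\in\Sm_B$ and all closed $Y\subset X_z$.
\item[(c)] $\xi\notin S$, and either $\cF$ has the dilation property or $U$ is henselian.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Step 1: passage to affine space.}
In case (b), replace $S$ by the closure $S^\circ$ of $S-U_z$, and $S'$ by $S'\cap S^\circ$. This does not change $\cF_{S/S'}(U)$. The generic points of $S^\circ$ have codimension at least $n$ and differ from $\xi$, so $\xi\notin S^\circ$. Thus $\xi\notin S$ in all three cases. We may assume $S\ne\emptyset$.

Fix $a\in\pi\cF_{S/S'}(U)$. The data descend along a pro-\'etale map $U\to X$, where $X\in\Sm_B$ has pure relative dimension $d$ and $X_k$ is irreducible. From now on $S'\subset S$ denote closed subsets of $X$. Taking closures of images, we may assume that they obey the same codimension bounds. We have $\emptyset\ne S_k\ne X_k$, so $d\ge1$.

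Let $x$ be a closed point of $X_k$ that specializes the image of the closed point of $U$. Then $x\in S$, and $U$ maps to $X_{(x)}$. Shrink $X$ and choose $e$ and $\overline S$ as in Lemma \ref{lem:pres}. The set $\Sigma=\overline S-e(S)$ is closed and misses $e(X)$. By (N), the class $a$ comes from a class $\overline a$ on $\PP^d_B$ with support in the locally closed set $e(S)-e(S')$.

\emph{Step 2: the family of curves.}
Let $\Sigma_1$ be $\Sigma$ in case (a), the closure of $\Sigma-\Sigma_k$ in case (b), and the empty set in case (c). We claim that $\dim(\Sigma_1)_k\le d-2$. Since $\dim\PP^d_B=n+d$ and $\codim\overline S\ge i$, we have $\dim\overline S\le n+d-i$. As $\Sigma$ is nowhere dense in $\overline S$, it follows that
\[
\dim\Sigma\le n+d-i-1.
\]
This proves the claim in case (a). In case (b) we gain one more dimension, because $(\Sigma_1)_k$ is nowhere dense in $\Sigma_1$.

Apply Lemma \ref{lem:curve} to the point $e(x)$, with $H=\overline S_k$ and $\Lambda=(\Sigma_1)_k$. Consider
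\[
U\xleftarrow{\ p\ }\PP^1_U\xrightarrow{\ q\ }\PP^d_B,\qquad q(u,t)=e(u)+\rho(t).
\]
This family is pulled back from the local scheme of $\A^d_B$ at $e(x)$. Over the closed point of that scheme, the curve meets $\overline S$ in a finite set and misses $\Sigma_1$. By properness, $q^{-1}(\overline S)$ is finite over $U$ and $q^{-1}(\Sigma_1)$ is empty.

The map $q$ is flat over $\A^d_B$. Indeed, with $O=\rho^{-1}(\A^d_B)$, it is there the composite of the pro-\'etale map $U\times_BO\to\A^d_B\times_BO$, an automorphism, and the projection.

\emph{Step 3: the punctured class.}
Let $W$ and $W'$ be the closures of $q^{-1}(e(S))$ and $q^{-1}(e(S'))$, and put $Y=W\cap q^{-1}(\Sigma)$. These are finite over $U$, and $Y$ misses $0_U$. By flatness, $\codim W\ge i$ and $\codim W'\ge j$. So the closed sets $T=p(W)$ and $T'=p(W')$ satisfy
\[
\codim T\ge i-1,\qquad\codim T'\ge j-1.
\]
They contain the preimages of $S$ and $S'$ in $U$, because $q(u,0)=e(u)$.

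Let $\cG$ be the theory over $U$ attached to $T'\subset T$ by Lemma \ref{lem:perm}. The class $q^*\overline a$ has support in $W-(Y\cup W')$. Since $W\subset p^{-1}(T)$ and $W'\subset p^{-1}(T')$, it restricts to a class $\alpha\in\pi\cG_{W/Y}(\PP^1_U)$. The value of $(W,Y,\alpha)$ is the image of $a$ in $\pi\cG(U)=\pi\cF_{T/T'}(U)$.

In case (a) the set $Y$ is empty. In case (b) it lies over $z$, so $\cG_Y(\PP^1_U)=0$. In case (c) either $U$ is henselian or $\cG$ satisfies (D). In each case the value is zero by Proposition \ref{prop:line}.
\end{proof}

\subsection{Vanishing on $U$ and on its fibers}

\begin{corollary}\label{cor:total}
We have $H^i(\Cou(U,\cF))=0$ for $i\notin I(n)$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:eff}(a), $\cF$ is effaceable on $U$ from codimension $n+1$. Apply Lemma \ref{lem:formal}.
\end{proof}

\begin{corollary}\label{cor:fiber}
Let $y\in B$, let $m=\dim\cO_{\overline{\{y\}},z}$, and let $\cG$ be a theory over $y$. Then $H^i(\Cou(U_y,\cG))=0$ for $i\notin I(m-1)$.
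\end{corollary}

\begin{proof}
After base change to $\overline{\{y\}}$, we may assume that $B$ is integral with generic point $y$, so that $n=m$. If $m=0$, use Corollary \ref{cor:total}. Otherwise let $\cF(X)=\cG(X_y)$. This theory vanishes on supports that miss the generic fiber, so $\Cou(U,\cF)=\Cou(U_y,\cG)$. By Theorem \ref{thm:eff}(b) it is effaceable on $U$ from codimension $m$. Apply Lemma \ref{lem:formal}.
\end{proof}

\begin{corollary}\label{cor:tf}
If $n\le1$, then $\Cou_\tf(U,\cF)\to\Cou(U,\cF)$ is a quasi-isomorphism.
\end{corollary}

\begin{proof}
For $n=0$ both complexes are acyclic. For $n=1$ the source is
\[
\pi\cF(U)\to\pi\cF(U-U_z)\to\pi\cF_{U_z}(U).
\]
Put $\cF'(X)=\cF_{X_z}(X)$ and $\cF''(X)=\cF(X-X_z)$. There is a short exact sequence
\[
0\to C^\bullet(U,\cF')\to C^\bullet(U,\cF)\to C^\bullet(U,\cF'')\to0.
\]
By Theorem \ref{thm:eff}(b) and Lemma \ref{lem:formal}, the quotient resolves $\pi\cF(U-U_z)$. The subcomplex starts in degree $1$. By Theorem \ref{thm:eff}(a) and Lemma \ref{lem:formal}, it resolves $\pi(\cF')^{1/\infty}(U)=\pi\cF_{U_z}(U)$. The five lemma finishes the proof.
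\end{proof}

\subsection{Restriction to the generic point of the closed fiber}

\begin{theorem}\label{thm:inj}
Suppose that $\cF$ has the dilation property, or that $U$ is henselian. Then $\pi\cF(U)\to\pi\cF(U_{(\xi)})$ is injective, and so is $H^i(\Cou(U,\cF))\to H^i(\Cou(U_{(\xi)},\cF))$ for every $i$.
\end{theorem}

\begin{proof}
A class in the kernel of the first map comes from $\pi\cF_S(U)$ for a closed set $S$ with $\xi\notin S$. Such an $S$ has codimension at least $1$, so the class is zero by Theorem \ref{thm:eff}(c). This also settles the degree $-1$.

Let $i\ge1$, and let $a\in C^i(U,\cF)$ be a cocycle that becomes a coboundary on $U_{(\xi)}$. The restriction $C^\bullet(U,\cF)\to C^\bullet(U_{(\xi)},\cF)$ is the projection onto the summands indexed by the generizations of $\xi$. After subtracting a coboundary, we may therefore assume that $a$ vanishes at those points. The closure of its support then misses $\xi$. By Theorem \ref{thm:eff}(c) with $j=i+2$ and Lemma \ref{lem:cocycle}, $a$ is a coboundary.

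Finally, let $a\in C^0(U,\cF)=C^0(U_{(\xi)},\cF)$ be a cocycle on $U$ that comes from $\pi\cF(U_{(\xi)})$. Then it comes from some $b\in\pi\cF(U-S)$ with $\xi\notin S$. Since $a$ is a cocycle, $\partial b\in\pi\cF_S(U)$ vanishes at the points of $S\cap U^{(1)}$. So $\partial b$ comes from $\pi\cF_{S_1}(U)$ for some $S_1\subset S$ with $\codim S_1\ge2$. By Theorem \ref{thm:eff}(c), its image in $\pi\cF^{1/\infty}(U)$ is zero. That image is the obstruction to lifting $a$ to $\pi\cF(U)$.
\end{proof}

\section{Families of non-acyclic Cousin complexes}

\subsection{A cycle that survives on the fiber}

\begin{lemma}\label{lem:BS}
Let $E$ be an elliptic curve over a field $k$, ordinary if $k$ has positive characteristic. Let $j\ge1$, and let $X'$ be a dense open subset of $X=E^j$. Let $\kappa/k$ be a field extension and let $Q\in X(\kappa)$ lie over the generic point of $X$. Then $[Q]$ has infinite order in $\CH_0(X'_\kappa)$.
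\end{lemma}

\begin{proof}
Suppose not. The point $Q$ is the base change of the generic point along $k(X)\subset\kappa$, and extension of the ground field has torsion kernel on Chow groups. So the generic point is torsion in $\CH_0(X'_{k(X)})$. The localization sequence gives, as in \cite{BS}, a relation
\[
N[\Delta]=\Gamma_1+\Gamma_2\quad\text{in }\CH^j(X\times X),\qquad N>0.
\]
Here $\Gamma_1$ and $\Gamma_2$ are supported on $D\times X$ and $X\times D$ for some divisor $D$.

We may now assume that $k$ is algebraically closed, and that $k=\mathbb C$ in characteristic zero. By \cite{dJ} there is a surjection $\widetilde D\to D$ with $\widetilde D$ smooth and projective of pure dimension $j-1$. Both cycles lift rationally along it. So the identity of $H^j(X)$ is a sum of two maps, one factoring through $H^j(\widetilde D)$ and one through $H^{j-2}(\widetilde D)(-1)$. Here $H$ is rational Betti or crystalline cohomology.

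Over $\mathbb C$, neither group has a component of Hodge type $(j,0)$. In positive characteristic, the slopes of both are at most $j-1$, because the slopes of $H^r(\widetilde D)$ are at most $\min(r,\dim\widetilde D)$. But $H^1(E)^{\otimes j}\subset H^j(X)$ has a non-zero part of type $(j,0)$, respectively of slope $j$. This is a contradiction.
\end{proof}

Let $B$ be arbitrary, and let $y$ be a generization of $z\in B$. Put $A=\cO_{\overline{\{y\}},z}$, with maximal ideal $\fm$, residue field $k$, fraction field $K$ and dimension $m$. Fix an integer $j$ with $1\le j\le m-1$.

Choose a Weierstrass equation over $\Z$ that defines an elliptic curve $E$ over $B_{(z)}$. If $k$ has characteristic $p>0$, we take a lift of an ordinary curve over $\mathbb F_p$. Put $X=E^j$, let $\xi$ be the generic point of $X_z$, and set $U=X_{(\xi)}$.

Let $a_0,\dots,a_{m-1}$ be a system of parameters of $A$. Choose a finite extension $L/K$ and points $P_1,\dots,P_j\in E(L)$ such that $P_r$ has first Weierstrass coordinate $a_r/a_0$. Put $P=(P_1,\dots,P_j)\in X(L)$ and $U_L=U_y\otimes_KL$.

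\begin{proposition}\label{prop:cycle}
The class $[P]$ has infinite order in $\CH^j(U_L)$.
\end{proposition}

\begin{proof}
Put $A'=A[a_1/a_0,\dots,a_{m-1}/a_0]$. A form over $A$ that vanishes at a system of parameters has all its coefficients in $\fm$ \cite[Theorem 14.5]{Ma}. Hence $A'/\fm A'$ is a polynomial ring over $k$ in the classes of the $a_r/a_0$. The localization of $A'$ at $\fm A'$ is a noetherian local domain and not a field. So it is dominated by a discrete valuation ring $V$ with fraction field $L$ \cite[Tag 00PH]{St}. Let $\kappa$ be the residue field of $V$.

The point $P$ extends to $X(V)$. The first coordinates of its reduction $Q\in X(\kappa)$ are algebraically independent over $k$, so $Q$ lies over $\xi$.

Suppose that $N[P]=0$ in $\CH^j(U_L)$ with $N>0$. Then $N[P]=0$ in $\CH_0(X'_L)$ for some open neighborhood $X'\subset X$ of $\xi$. The specialization homomorphism $\CH_0(X'_L)\to\CH_0(X'_\kappa)$ sends a point to the special fiber of its closure in $X'_V$ \cite[\S20.3]{Fu}. It therefore sends $[P]$ to $[Q]$. This contradicts Lemma \ref{lem:BS}.
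\end{proof}

\begin{theorem}\label{thm:sharpfiber}
For each $i\in I(m-1)$ there are $U$ as above and $\cF\in\SH(y)$ such that $H^i(\Cou(U_y,\cF))\ne0$.
\end{theorem}

\begin{proof}
Let $\cF$ be the direct image of the $K$-theory spectrum along $\Spec L\to y$. Then $\Cou(U_y,\cF)$ is the Gersten complex of the regular scheme $U_L$. Its cohomology in degree $j\ge1$ has $\CH^j(U_L)$ as a direct summand \cite[\S7]{Q1}. So Proposition \ref{prop:cycle} settles the degrees $1\le i\le m-1$. For $j=1$, the class $[\cO(P)]-1\in K_0(U_L)$ has non-trivial determinant and vanishes generically. This settles $i=-1$.

It remains to treat $i=0$ when $m\ge3$. Take $j=2$ and consider the zero-cycle
\[
\zeta=[(P_1,P_2)]-[(P_1,0)]-[(0,P_2)]+[(0,0)]
\]
on $X_L$. Its restriction to $U_L$ is $[P]$. The alternating sum of the restrictions to these four points gives a map of motivic cohomology complexes. We define $\cF\in\SH(y)$ as its fiber:
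\[
\cF(V)=\fib\Big(R\Gamma(V_L\times_LX_L,\Z(2))\xrightarrow{\ \zeta^*\ }R\Gamma(V_L,\Z(2))\Big).
\]
The graph $\Gamma_0\in\CH^2(U_L\times_LX_L)$ of $U_L\to X_L$ satisfies $\zeta^*\Gamma_0=[P]$. So $\Gamma_0$ lifts to $\pi_{-4}\cF$ outside a closed subset of $U_y$ of codimension $2$. This lift defines a $0$-cocycle.

Suppose that the cocycle comes from $\pi\cF(U_y)$. Then there is $\Gamma\in\CH^2(U_L\times_LX_L)$ with $\zeta^*\Gamma=0$ that agrees with $\Gamma_0$ over the generic point of $U_L$. Hence $\Gamma_0-\Gamma$ is the restriction of a cycle $\Gamma'$ on $T\times_LX_L$, for some curve $T\subset X_L$. Over $\overline L$, a multiple of $\Gamma'$ is the image of a divisor on $\widetilde T\times E^2$, where $\widetilde T$ is the normalization of $T_{\overline L}$. The induced map $E^2\to\Pic(\widetilde T)$ is a translate of a homomorphism, so it kills $\zeta$. Therefore $[P]=\zeta^*(\Gamma_0-\Gamma)$ is torsion. This contradicts Proposition \ref{prop:cycle}.
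\end{proof}

\begin{remark}\label{rem:gap}
The smallest case can be checked by hand. Let $B$ be the local scheme of $\Spec\mathbb C[a,b]$ at the origin, and let $E$ be the curve $v^2=u^3+1$. Let $P$ be a point with $u=a/b$, defined over a quadratic extension $L$ of $\mathbb C(a,b)$. Reduce along an extension of the valuation given by the order of vanishing at the origin. The points of $E_L$ outside $U_L$ reduce to $\mathbb C$-points of $E$, while $P$ reduces to a non-constant point. By the group law, $P$ is not linearly equivalent to a divisor supported outside $U_L$. So $\Pic(U_L)\ne0$.

This contradicts \cite[Theorem 1.3]{DKO}. The problem lies in \cite[Lemma 4.17(t3)]{DKO}, which asserts that given line bundles become trivial on a scheme finite over the generic fiber of $U$. Such a scheme need not be semi-local. For the curve $E$, the point $P$ and the line bundle of the diagonal, that assertion would make $\cO(P)$ trivial on $U_L$.
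\end{remark}

\subsection{The total complex}

\begin{theorem}\label{thm:sharptotal}
Let $z\in B$ and $n=\dim\cO_{B,z}$. For each $i\in I(n)$ there are an essentially smooth local $U$ with closed point over $z$ and an $\cF\in\SH(B)$ such that $H^i(\Cou(U,\cF))\ne0$. If $1\le i\le n-1$, they can be chosen so that $\Cou_\tf(U,\cF)$ is acyclic.
\end{theorem}

\begin{proof}
Taking direct images, we may assume $B=B_{(z)}$. Let $y$ be the generic point of an $n$-dimensional component of $B$. For $1\le i\le n-1$, take the example of Theorem \ref{thm:sharpfiber}, and let $\cF$ be its direct image to $B$. Since $\dim\cO_{B,y}=0$, the complex $\Cou(U,\cF)$ is the Cousin complex of the fiber $U_y$. The complex $\Cou_\tf(U,\cF)$ consists of one isomorphism, in degrees $-1$ and $0$.

For the other degrees any $U$ will do. Let $\ell$ be a prime invertible on $B$. For $n\ge1$ take $\cF(X)=R\Gamma_\et(X_z,\Z/\ell)$, a variant of the example in \cite[\S8]{DKO}. The terms in degrees $0,\dots,n-1$ vanish, so the constant $1$ gives non-zero classes in degrees $-1$ and $n$.

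For $n\ge2$ take the fiber of $R\Gamma_\et(X,\Z/\ell)\to R\Gamma_\et(X_z,\Z/\ell)$. The constant $1$ on $U-U_z$ is a non-zero $0$-cocycle, because $\codim U_z\ge2$. It does not lift, because $\pi_0\cF(U)=0$.
\end{proof}

\subsection{A theory without the dilation property}

Let $B=\Spec\Z_{(5)}$, and let $\fq=(2-\iota)\subset\Z[\iota]$, where $\iota^2=-1$. For $X\in\Sm_B$ put
\[
\cF(X)=\fib\Big(K(X\otimes\Z[\iota])\to\varprojlim_NK(X\otimes\Z[\iota]/\fq^N)\Big).
\]
Excision and the projective bundle formula pass to limits of spectra, so $\cF$ is a theory.

\begin{proposition}\label{prop:noD}
Let $U$ be the local scheme of $\A^1_B$ at $x=(5,t+2)$. Then $\pi_0\cF(U)\to\pi_0\cF(U_{(\xi)})$ is not injective. Consequently the map on $H^{-1}$ of the Cousin complexes is not injective either.
\end{proposition}

\begin{proof}
Let $X=\Spec\Z_{(5)}[t,1/(t-2)]$, a neighborhood of $x$. Since $t-\iota\equiv t-2$ modulo $\fq$, the element $t-\iota$ is a unit in the $\fq$-adic completion of $\cO(X)[\iota]$. It defines a class in $\pi_1$ of the limit above. Let $a\in\pi_0\cF(X)$ be its boundary. Where $t^2+1$ is invertible, $t-\iota$ is a unit before completion. So $a$ dies on $U_{(\xi)}$.

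Suppose that $a$ dies on an affine neighborhood $X'$ of $x$. Taking determinants, we find a unit of $\cO(X')[\iota]$ that is congruent to $t-\iota$ modulo every power of $\fq$. This ring is a noetherian domain in which $\fq$ generates a proper ideal. By Krull's intersection theorem the unit equals $t-\iota$. But the norm $t^2+1$ of this element vanishes at $x$, a contradiction.
\end{proof}

\end{document}
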